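# A direct proof of YanYan Li's local gradient estimate and Liouville theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of both main theorems of Y. Y. Li's paper *Local gradient estimates of solutions to some conformally invariant fully nonlinear equations*. A Bernstein argument bounds the gradient of the logarithm of the conformal factor quadratically in its oscillation, without any concavity assumption. A radial barrier bounds the oscillation logarithmically in the gradient. Together they give the local gradient estimate in explicit form. The same scheme proves the Liouville theorem for continuous viscosity solutions. We use no blow-up limits, moving spheres, comparison theorem between solutions, or analysis of isolated singularities.

## 1. Introduction

### The theorems

Let $n\ge3$. Let $\Gamma\subset\mathbb R^n$ be an open convex symmetric cone with vertex at the origin such that
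$$\Gamma_n:=\{\lambda:\lambda_i>0\ \forall i\}\subset\Gamma\subset\Gamma_1:=\Big\{\lambda:\sum_i\lambda_i>0\Big\}.\tag{1}$$
Let $f\in C^1(\Gamma)\cap C^0(\overline\Gamma)$ be symmetric and homogeneous of degree one, with $f=0$ on $\partial\Gamma$ and
$$f>0,\qquad f_{\lambda_i}>0,\qquad \sum_i f_{\lambda_i}\ge\delta>0\qquad\text{in }\Gamma.\tag{2}$$
Write $A_g$ for the Schouten tensor of a metric $g$, and $\lambda(A_g)$ for its eigenvalues with respect to $g$.

**Theorem 1.** *Let $(M^n,g)$ be a smooth complete Riemannian manifold with injectivity radius $i_0$, and let $B_{9r}$ be a geodesic ball with $9r\le i_0/2$. Let $h\in C^1(B_{9r})$, and let $u\in C^3(B_{9r})$ be a positive solution of*
$$f(\lambda(A_{\tilde g}))=h,\qquad \lambda(A_{\tilde g})\in\Gamma,\qquad \tilde g=u^{\frac4{n-2}}g.$$
*Then $|\nabla\log u|\le C(n)\,\Theta$ in $B_r$, where*
$$\Theta=\frac1r+\sup_{B_{9r}}\Big(|\mathrm{Rm}|^{\frac12}+|\nabla \mathrm{Rm}|^{\frac13}+\big(\delta^{-1}u^{\frac4{n-2}}h\big)^{\frac12}+\big(\delta^{-1}u^{\frac4{n-2}}|\nabla h|\big)^{\frac13}\Big).$$

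For a positive function $w$ on $\mathbb R^n$, put $A_w=w\nabla^2w-\frac12|\nabla w|^2I$. As in [Li09], a positive continuous $w$ is a *viscosity solution* of $\lambda(A_w)\in\partial\Gamma$ if:

- $\lambda(A_\varphi(x))\in\overline\Gamma$ whenever a $C^2$ function $\varphi$ touches $w$ locally from above at $x$;
- $\lambda(A_\varphi(x))\notin\Gamma$ whenever a $C^2$ function $\varphi$ touches $w$ locally from below at $x$.

**Theorem 2.** *Every positive continuous viscosity solution of $\lambda(A_w)\in\partial\Gamma$ in $\mathbb R^n$ is constant.*

These contain the two main theorems of [Li09], namely Theorems 1.3 and 1.1 of the arXiv version. There $w$ is assumed locally Lipschitz, and the gradient bound is not explicit.

The dependence on $r$, which is tacit in [Li09], is necessary. In flat space take $|x_1|=10r$ and $u^{-2/(n-2)}=r^2+r^{-2}|x-x_1|^2$. Then $u\le1$ in $B_{9r}(0)$ and $h=f(2,\dots,2)$, while $|\nabla\log u(0)|$ has order $1/r$ as $r\to0$.

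### Previous work

Guan and Wang [GW] proved the local gradient estimate for $f=\sigma_k^{1/k}$. For concave $f$ it is due to Chen [Ch], Li [Li09] and Wang [W].

Li's proof without concavity has four parts.

1. A Bernstein estimate, obtained with Aobing Li, that depends on both upper and lower bounds for $u$.
2. A comparison principle for Lipschitz viscosity solutions with isolated singularities. It uses Jensen approximation, the Alexandrov maximum principle and the singularity analysis of [Li07].
3. The Liouville theorem, proved by comparing a solution with its Kelvin transforms.
4. A blow-up argument in Hölder seminorms, followed by a second use of part 1.

Li and Nguyen [LN09] gave a simpler moving-spheres proof of a variant of the gradient estimate in the locally conformally flat setting. In [LN14] they proved a Harnack inequality for Lipschitz viscosity solutions. Li, Nguyen and Wang [LNW] showed that continuous viscosity solutions are locally Lipschitz, which together with [Li09] gives Theorem 2.

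The most general results I know are those of Chu, Li and Li [CLL]. They replace (1) and convexity by an optimal condition on the cone, and they allow some nonhomogeneous $f$. Their proof also passes from isolated singularities to a Liouville theorem, and from there to the gradient estimate.

### What is new

The contribution is the proof, together with the explicit bound in Theorem 1. Put $v=-\frac2{n-2}\log u$. The main new step is the estimate
$$\sup_{B_{1/2}}|\nabla v|\le C\big(1+\operatorname{osc}_{B_1}v\big)^2$$
of Lemma 3, and its viscosity counterpart, Lemma 6.

The Bernstein argument in [Li09] discards the term quadratic in $\nabla^2v$, and its weight gives a constant exponential in the oscillation. We keep that term and combine it with Euler's identity. Once the dependence is polynomial, an elementary barrier replaces parts 2–4 above.

Theorem 1 is proved in Sections 2–4, independently of Theorem 2 and without viscosity theory. Theorem 2 needs only one more lemma. Section 6 extends both proofs to the cones of [CLL]. The supplementary results of [Li09] on punctured domains and boundaries are not treated here.

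The individual devices are classical. The auxiliary function in Lemma 3 is Bernstein's. Using the equation to exploit the quadratic Hessian term is familiar from Cheng and Yau [CY]. Homogeneity also replaces concavity in gradient estimates of Jiang and Trudinger [JT]. Lemma 6 uses the method of Ishii and Lions [IL], with the familiar devices of reflecting and rescaling one of the two Hessians. Li himself proposed, in the introduction of [Li09], to find a local lower bound for $u$ by a Bernstein argument and spread it by superharmonicity. He left that route open.

Besides the Ricci identity and the conformal transformation law of $A_g$, we quote three standard facts. They are Hessian comparison, the derivative of a spectral function and, for Theorem 2 only, the theorem on sums. Each is stated where it is used.

## 2. Notation and normalization

Unless stated otherwise, $C,C_0,C_1,\dots\ge1$ and the constants in $O(\cdot)$ depend only on $n$. Define
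$$W[v]=\nabla^2v+\nabla v\otimes\nabla v-\tfrac12|\nabla v|^2g+A_g.$$
This is the Schouten tensor of $e^{-2v}g$. Its eigenvalues will always be taken with respect to $g$.

We have $\Gamma+\Gamma_n\subset\Gamma$. Since $\Gamma_n$ is open, also $\overline\Gamma+\Gamma_n\subset\Gamma$. Monotonicity of ordered eigenvalues therefore gives, for symmetric matrices,
$$\lambda(S)\in\overline\Gamma,\quad S<T\quad\Longrightarrow\quad\lambda(T)\in\Gamma.\tag{3}$$

**Setting I (for Theorem 1).** Write $\tilde g=e^{-2v}g$, so that $v=-\frac2{n-2}\log u$. By homogeneity, the equation is
$$f(\lambda(W[v]))=he^{-2v},\qquad\lambda(W[v])\in\Gamma.\tag{4}$$
The substitution $(g,v)\mapsto(s^2g,\ v+\log s)$ leaves $\tilde g$ and $h$ unchanged, so it preserves (4). It divides $|\mathrm{Rm}|$ and $e^{-2v}h$ by $s^2$. It divides $|\nabla\mathrm{Rm}|$ and $e^{-2v}|\nabla h|$ by $s^3$.

We may assume $\Theta<\infty$. Fix $o\in B_r$ and make this substitution with $s=\Theta\ge1/r$. From now on $B_t=B_t(o)$ in the new metric. The injectivity radius is at least $18$, and on $B_8$ we have (4) and
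$$|\mathrm{Rm}|\le1,\qquad|\nabla\mathrm{Rm}|\le1,\qquad e^{-2v}h\le\delta,\qquad e^{-2v}|\nabla h|\le\delta.\tag{5}$$
It suffices to prove $|\nabla v(o)|\le C$. Further substitutions with $s\ge1$ preserve (5).

**Setting II (for Theorem 2).** Here $g$ is Euclidean, $B_t=B_t(0)$ and $v=\log w$. Since $A_{e^\varphi}=e^{2\varphi}W[\varphi]$, the hypothesis says that for $C^2$ functions $\varphi$,
$$\lambda(W[\varphi])\in\overline\Gamma\quad\text{at local maxima of }v-\varphi,\tag{6}$$
$$\lambda(W[\varphi])\notin\Gamma\quad\text{at local minima of }v-\varphi.\tag{7}$$
These conditions are invariant under translations and dilations of $\mathbb R^n$.

Property (6) also holds in Setting I. Indeed $W[\varphi]\ge W[v]$ at a local maximum of $v-\varphi$, and we can apply (3) and take a limit.

In both settings, let $y\in\overline B_2$ and $d_y=\operatorname{dist}(\cdot,y)$. The sectional curvature is at least $-1$ on $B_5(y)$, so Hessian comparison gives
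$$\nabla^2d_y\le(\coth d_y)\,g\le(1+1/d_y)\,g\qquad\text{for }0<d_y<5.\tag{8}$$

## 3. The gradient is at most quadratic in the oscillation

**Lemma 3.** *In Setting I, let $y\in\overline B_2$, $0<\rho\le1$ and $K\ge1+\operatorname{osc}_{B_\rho(y)}v$. Then*
$$|\nabla v|\le C_0K^2/\rho\qquad\text{on }\overline B_{\rho/2}(y).$$

*Proof.* By scaling we may take $\rho=1$. We work on $\overline B_1(y)$, in orthonormal frames, summing over repeated indices.

The function $F(W)=f(\lambda(W))$ is differentiable. In a frame diagonalizing $W$, its derivative $(F^{ij})$ is $\operatorname{diag}(f_{\lambda_1},\dots,f_{\lambda_n})$; see [Le]. Put
$$a^{ij}=\frac{F^{ij}}{\sum_lf_{\lambda_l}},\qquad p=|\nabla v|,\qquad\mu=a^{ij}v_{ij},\qquad Q=\big(a^{ij}v_{ki}v_{kj}\big)^{1/2}.$$
The matrix $(a^{ij})$ is positive definite with trace one, so $|\mu|\le Q$ by Cauchy–Schwarz. The operator
$$\mathcal L\phi=a^{ij}\phi_{ij}+2a^{ij}v_i\phi_j-v_k\phi_k$$
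satisfies $\mathcal L(\phi\psi)=\phi\mathcal L\psi+\psi\mathcal L\phi+2a^{ij}\phi_i\psi_j$.

*Step 1: the equation.* Euler's identity gives $F^{ij}W_{ij}=he^{-2v}$. Hence $0<a^{ij}W_{ij}\le1$ by (2) and (5). Written out, this says
$$a^{ij}v_iv_j=\tfrac12p^2-\mu+O(1),\qquad\text{and so}\qquad\mathcal Lv=-\mu+O(1).$$
Let $z=v-\min_{\overline B_1(y)}v$, so that $0\le z\le K-1$. Then
$$\mathcal L(z^2)=p^2-2(1+z)\mu+O(K)\ \ge\ p^2-2KQ-C_1K.\tag{9}$$
This is the key point: we gain the full term $p^2$, however degenerate $(a^{ij})$ may be.

*Step 2: the differentiated equation.* Differentiating (4) and using (2) and (5) gives $|a^{ij}v_k\nabla_kW_{ij}|\le p+2p^2$. By the definitions of $W$ and $\mathcal L$,
$$\begin{aligned}
a^{ij}v_k\nabla_kW_{ij}&=a^{ij}v_{ijk}v_k+2a^{ij}v_iv_{kj}v_k-v_kv_lv_{kl}+O(p),\\
\tfrac12\mathcal L(p^2)&=Q^2+a^{ij}v_{kij}v_k+2a^{ij}v_iv_{kj}v_k-v_kv_lv_{kl}.
\end{aligned}$$
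The Ricci identity gives $v_{kij}-v_{ijk}=O(p)$. Therefore
$$\mathcal L(p^2)\ge2Q^2-Cp^2\qquad\text{where }p\ge1.$$

Let $\eta=1-d_y^2$ and $m=1+\max_{\overline B_1(y)}\eta p$. We have $|\nabla\eta|\le2$, and $\nabla^2\eta\ge-6g$ by (8). Thus $\mathcal L(\eta^2)\ge-C-C\eta p\ge-Cm$. By Cauchy–Schwarz,
$$\big|2a^{ij}(\eta^2)_i(p^2)_j\big|\le16\,\eta pQ\le\eta^2Q^2+64p^2.$$
The product rule now gives
$$\mathcal L(\eta^2p^2)\ge\eta^2Q^2-C_2mp^2\qquad\text{where }p\ge1.\tag{10}$$

*Step 3: the maximum principle.* Put $N=4C_2m$, and let $x_0$ maximize
$$G=\eta^2p^2+Nz^2$$
on $\overline B_1(y)$. We claim that $G(x_0)\le CNK^2$.

This is clear if $\eta(x_0)=0$ or $p(x_0)^2\le4C_1K$. Otherwise $x_0$ is an interior point, and (9) and (10) give, at $x_0$,
$$0\ge\mathcal LG\ge\eta^2Q^2-2NKQ+\tfrac12Np^2\ge-\frac{N^2K^2}{\eta^2}+\tfrac12Np^2.$$
So $\eta^2p^2\le2NK^2$ at $x_0$, and the claim follows.

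Hence $(m-1)^2\le\max G\le CmK^2$, which gives $m\le CK^2$. Finally, $\eta\ge\frac34$ on $\overline B_{1/2}(y)$. ∎

## 4. The oscillation is bounded

Put $\chi(t)=\log\dfrac t{5-t}$ for $0<t<5$.

**Lemma 4.** *In either setting there is $k=k(n)\ge1$ such that:*

**(a)** *For every $y\in\overline B_2$, the function $v-k\chi(d_y)$ has no local maximum in $\{0<d_y<5\}$.*

*Proof.* We have $\chi'=\frac1t+\frac1{5-t}\ge\frac45$, $\ \chi''\le(\chi')^2$ and $1+\frac1t\le6\chi'$. By (8), the function $\phi=\chi(d_y)$ satisfies $\nabla^2\phi\le7|\nabla\phi|^2g$. Put
$$\tau=\tfrac12k^2|\nabla\phi|^2,\qquad Z=2\nabla d_y\otimes\nabla d_y-g.$$
Since $|A_g|\le C$,
$$W[k\phi]=\tau Z+k\nabla^2\phi+A_g\le\tau\Big(Z+\frac Ckg\Big).\tag{11}$$
As $\operatorname{tr}Z=2-n<0$, the right side has negative trace for large $k=k(n)$. Since $\Gamma\subset\Gamma_1$, property (6) excludes a local maximum. ∎

The next lemma uses no equation.

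**Lemma 5.** *Let $v\in C^0(B_8)$ satisfy* (a) *for some $k\ge1$. Suppose that for some $c\in(0,1)$ it also satisfies:*

**(b)** *If $y\in\overline B_2$, $0<\rho\le1$ and $K\ge1+\operatorname{osc}_{B_\rho(y)}v$, then $|v-v(y)|\le1$ on the closed ball of radius $c\rho K^{-3}$ about $y$.*

*Then $\operatorname{osc}_{B_1}v\le C(k,c)$.*

*Proof.* In this proof $C$ depends only on $k$ and $c$. Let $\omega(t)=1+\operatorname{osc}_{\overline B_t}v$. Choose $t$ maximizing the continuous function $(2-t)\omega(t)$ on $[1,2]$; necessarily $t<2$. Put $\rho=(2-t)/2$ and $K=\omega(t)$. Maximality gives
$$\omega(t+\rho)\le2K,\qquad\omega(1)\le2\rho K.$$

Let $y$ minimize $v$ on $\overline B_t$. Since $B_\rho(y)\subset B_{t+\rho}$, property (b) gives
$$v\le v(y)+1\quad\text{on }\overline B_\varepsilon(y),\qquad\varepsilon=c\rho(2K)^{-3}.$$
The function $v-k\chi(d_y)$ tends to $-\infty$ as $d_y\to5$. By (a), its maximum over $\{\varepsilon\le d_y<5\}$ is attained where $d_y=\varepsilon$. Hence on $\overline B_4(y)$, which contains $\overline B_t$,
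$$v\le v(y)+1+k\big(\chi(4)-\chi(\varepsilon)\big)\le v(y)+1+k\log\frac{20}\varepsilon.$$
It follows that
$$K\le C+3k\log K+k\log(1/\rho).$$
Since $3k\log K\le K/2+C$, we get $K\le C+2k\log(1/\rho)$. As $\rho\le\frac12$, this yields $\omega(1)\le2\rho K\le C$. ∎

**Proof of Theorem 1.** Work in Setting I. Lemma 4 gives (a), and Lemma 3 gives (b) with $c=1/(2C_0)$. By Lemma 5, $\operatorname{osc}_{B_1}v\le C(n)$. Lemma 3 with $y=o$ and $\rho=1$ now gives $|\nabla v(o)|\le C(n)$. In the original metric this reads $|\nabla\log u(o)|\le C(n)\Theta$. ∎

## 5. The Liouville theorem

In Setting II it remains to verify (b), and a Hölder estimate is enough. Write
$$P(\xi)=\xi\otimes\xi-\tfrac12|\xi|^2I,\qquad\text{so that}\qquad W[\varphi]=\nabla^2\varphi+P(\nabla\varphi).$$
Let $\overline J^{2,+}v(x)$ and $\overline J^{2,-}v(x)$ be the usual closed semijets. They consist of the limits of $(\nabla\varphi_j(x_j),\nabla^2\varphi_j(x_j))$, where $x_j\to x$ and $v-\varphi_j$ has a local maximum, respectively minimum, at $x_j$. The conditions in (6) and (7) are closed, so
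$$\begin{aligned}
(\xi,X)\in\overline J^{2,+}v(x)&\ \Longrightarrow\ \lambda(X+P(\xi))\in\overline\Gamma,\\
(\xi,Y)\in\overline J^{2,-}v(y)&\ \Longrightarrow\ \lambda(Y+P(\xi))\notin\Gamma.
\end{aligned}\tag{12}$$

We use the following case of [CIL, Theorem 3.2].

**Theorem on sums.** *Let $v_1,v_2$ be continuous. Suppose $v_1(x')-v_2(y')-\psi(x'-y')$ has a local maximum at $(x,y)$, and $\psi$ is $C^2$ near $x-y$. Put $\xi=\nabla\psi(x-y)$ and $H_0=\nabla^2\psi(x-y)$. For every symmetric $H>H_0$ there are symmetric matrices $X,Y$ with $(\xi,X)\in\overline J^{2,+}v_1(x)$, $(\xi,Y)\in\overline J^{2,-}v_2(y)$ and*
$$\langle X\alpha,\alpha\rangle-\langle Y\beta,\beta\rangle\le\langle H(\alpha-\beta),\alpha-\beta\rangle\qquad\text{for all }\alpha,\beta\in\mathbb R^n.\tag{13}$$

The cited theorem gives (13) with $H_0+2\epsilon H_0^2$ for any $\epsilon>0$. That matrix is at most $H$ when $\epsilon$ is small.

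**Lemma 6.** *In Setting II, let $K\ge1+\operatorname{osc}_{B_1}v$ and $L=1000K^{3/2}$. Then*
$$|v(x)-v(y)|\le L|x-y|^{1/2}\qquad\text{for }x,y\in B_{1/2}.$$

*Proof.* Fix $x_0\in B_{1/2}$. It suffices to show that
$$v(x)-16K|x-x_0|^2-v(y)-L|x-y|^{1/2}\le0\qquad\text{on }\overline B_1\times\overline B_1,$$
since we can then take $x=x_0$.

Suppose the left side has a positive maximum at $(x,y)$, and put $s=|x-y|$. Then
$$|x-x_0|<\tfrac14,\qquad0<s<K^2/L^2=10^{-6}/K,$$
so both points lie in $B_1$. Put
$$e=\frac{x-y}s,\qquad E=e\otimes e,\qquad\Pi=I-E,\qquad q=\frac L{2\sqrt s}>5\cdot10^5K^2.$$
At $x-y$, the function $\psi=L|\cdot|^{1/2}$ has gradient $qe$ and Hessian $\frac qs(\Pi-\frac12E)$. Apply the theorem on sums with
$$v_1=v-16K|\cdot-x_0|^2,\qquad v_2=v,\qquad H=\frac qs\Big(2\Pi-\frac14E\Big).$$
Let $b=32K(x-x_0)$, so that $|b|\le8K$, and set
$$S=X+32KI+P(qe+b),\qquad T=Y+P(qe).$$
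By (12), $\lambda(S)\in\overline\Gamma$ and $\lambda(T)\notin\Gamma$. Since $q\ge K\ge1$,
$$S-X-P(qe)\le\big(32K+3q|b|+|b|^2\big)I\le120Kq\,I.\tag{14}$$

We compare $S$ with a reflected and slightly shrunken copy of $T$. Let $R=\Pi-E$ be the reflection in $e^\perp$, and let $\sigma=250K/q\in(0,1)$. Take $\beta=(1-\sigma)R\alpha$ in (13). Then $\alpha-\beta=\sigma\Pi\alpha+(2-\sigma)E\alpha$ and $2-\sigma\ge1$, so
$$X-(1-\sigma)^2RYR\le\frac qs\Big(2\sigma^2\Pi-\frac14E\Big).\tag{15}$$
The matrix $P(qe)=\frac12q^2(E-\Pi)$ commutes with $R$, and $\sigma\le1-(1-\sigma)^2\le2\sigma$. Hence
$$P(qe)-(1-\sigma)^2R\,P(qe)R\le\sigma q^2E-\tfrac12\sigma q^2\Pi.\tag{16}$$
Adding (14), (15) and (16) gives
$$\frac{S-(1-\sigma)^2RTR}q\le\Big(\frac{2\sigma^2}s-\frac{\sigma q}2+120K\Big)\Pi+\Big(\sigma q-\frac1{4s}+120K\Big)E.$$

Since $\sigma q=250K$ and $q^2s=L^2/4$, the first coefficient equals $\frac1{2K}-5K<0$. The second equals $370K-\frac1{4s}$, which is negative because $s<10^{-6}/K$.

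Thus $S<(1-\sigma)^2RTR$. As $R$ is orthogonal and $\Gamma$ is a cone, (3) gives $\lambda(T)\in\Gamma$. This is a contradiction. ∎

**Proof of Theorem 2.** After translation and dilation, Lemma 6 gives (b) with $c=10^{-6}$. Lemma 4 gives (a). By Lemma 5, every entire solution satisfies $\operatorname{osc}_{B_1}v\le C(n)$. Lemma 6 then gives
$$|v(x)-v(0)|\le C(n)|x|^{1/2}\qquad\text{in }B_{1/2}.$$
Apply this to the solution $v(t\,\cdot)$. For every $x\in\mathbb R^n$ and $t>2|x|$ we obtain
$$|v(x)-v(0)|\le C(n)\,(|x|/t)^{1/2}.$$
Letting $t\to\infty$ shows that $v$, and hence $w$, is constant. ∎

## 6. More general cones

This section is not needed for Li's theorems. It shows that the same proof recovers [CLL, Theorem 1.2] for $n\ge3$, and the gradient estimate [CLL, Theorem 1.4] for homogeneous $f$ in the setting of Theorem 1. Put $\lambda^*=(1,-1,\dots,-1)$ and $\mathbf 1=(1,\dots,1)$.

**Proposition 7.** *Let $\Gamma\ne\mathbb R^n$ be a nonempty open symmetric cone, not necessarily convex, with $\Gamma+\Gamma_n\subset\Gamma$ and $\lambda^*\notin\partial\Gamma$. Then Theorems 1 and 2 hold, with $C(n)$ replaced by $C(n,\Gamma)$.*

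*Proof.* Property (3) still holds, and only Lemma 4 used more about the cone. Hypothesis (b) and the conclusion of Lemma 5 are unchanged when $v$ is replaced by $-v$. So it suffices to prove (a) for one of $v$ and $-v$. We keep the notation of Lemma 4 and note that $\lambda(Z)=\lambda^*$.

*Case $\lambda^*\notin\overline\Gamma$.* Choose $\theta>0$ with $\lambda^*+\theta\mathbf 1\notin\Gamma$. For large $k$, (11) gives $W[k\phi]<\tau(Z+\theta g)$. By (3), $\lambda(W[k\phi])\notin\overline\Gamma$. So $v$ satisfies (a), by (6).

*Case $\lambda^*\in\Gamma$.* Choose $\theta>0$ with $\lambda^*-2\theta\mathbf 1\in\Gamma$. For large $k$,
$$W[-k\phi]=\tau Z-k\nabla^2\phi+A_g>\tau(Z-\theta g),$$
and so $\lambda(W[-k\phi])\in\Gamma$. Suppose $v+k\phi$ has a local minimum. In Setting II this contradicts (7). In Setting I we have $W[v]\ge W[-k\phi]$ at that point, so (2), (4) and (5) give
$$\delta\ge f(\lambda(W[v]))\ge\tau f(\lambda^*-\theta\mathbf 1)\ge\tau\big(f(\lambda^*-2\theta\mathbf 1)+\theta\delta\big)\ge\tau\theta\delta.$$
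This fails for large $k$, because $\tau\ge\frac8{25}k^2$. Thus $-v$ satisfies (a). ∎

As observed in [CLL], the condition on $\lambda^*$ is necessary for the Liouville theorem. If $\lambda^*\in\partial\Gamma$, then $w=e^{x_1}$ is a nonconstant entire solution.
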